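# Subpolynomial edge-length ratios for planar drawings of triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge-length ratio of a straight-line drawing is the length of its longest edge divided by the length of its shortest edge. Bipartite planar graphs have planar drawings with ratio arbitrarily close to $1$, while general $n$-vertex planar graphs can require ratio $\Omega(n)$. We prove that every triangle-free planar graph has a planar straight-line drawing with ratio $2^{O(\sqrt{\log n\log\log n})}$, and that some require ratio $2^{\Omega(\sqrt{\log n})}$. The worst case for this class is therefore $2^{(\log n)^{1/2+o(1)}}$. The upper bound contracts curves that pass through independent sets of vertices. The lower bound uses a parity obstruction inside a folded quadrilateral.

## 1. Introduction

Deciding whether a planar graph can be drawn without crossings and with equal edge lengths is NP-hard [10]. This has led to the study of how close to equal the lengths can be made in a given class of graphs. Lazard, Lenhart and Liotta [12] showed that the optimal ratio for outerplanar graphs is $2$, and Di Giacomo et al. [9] gave a constant bound for Halin graphs. Borrazzo and Frati [6] proved that the worst case for planar graphs is $\Theta(n)$, but that ratio $1+\varepsilon$ suffices for bipartite planar graphs. For $2$-trees, Blažej, Fiala and Liotta [5] proved a lower bound of order $\log n$. Sabaei, Emami and Tousinejad [15] recently matched it, improving the polynomial bounds in [2, 6].

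The unbounded lower bounds in these papers all come from nested triangles, and the sublinear upper bounds just listed need bipartiteness or bounded treewidth. It is natural to ask whether triangles are the reason for large ratios. For triangle-free planar graphs, we know of no earlier upper bound below the general $O(n)$, and of no unbounded lower bound.

We answer this question in both directions. Without triangles, the ratio is always $n^{o(1)}$, with no restriction on degree or treewidth. It can nevertheless exceed every power of $\log n$.

### 1.1. Notation and main results

Logarithms have base $2$. For a simple planar graph $G$ with an edge, $\rho(G)$ denotes the infimum of the edge-length ratios of its planar straight-line drawings. The embedding is not prescribed. Let $R(n)$ be the maximum of $\rho(G)$ over triangle-free planar graphs with $n$ vertices.

**Theorem 1.1.** *Every triangle-free planar graph $G$ with $n\ge4$ vertices and at least one edge satisfies*
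$$\rho(G)\le 2^{O(\sqrt{\log n\log\log n})}.$$

**Theorem 1.2.** *For every integer $L\ge2$, there is a triangle-free planar graph $G$ with $2^{O(\log^2L)}$ vertices and $\rho(G)\ge L$.*

**Corollary 1.3.** *There are constants $c,C>0$ such that, for large $n$,*
$$2^{c\sqrt{\log n}}\le R(n)\le 2^{C\sqrt{\log n\log\log n}}.$$

A factor $\sqrt{\log\log n}$ remains between the two exponents.

### 1.2. Proof overview

As in [15], we construct a monotone drawing of small height in which adjacent vertices are vertically one unit apart, and straighten it by a theorem of Pach and Tóth [14]. Nonadjacent vertices may have almost equal heights. Hence a curve that starts at the top vertex and passes through faces and an independent set can be contracted at almost no cost.

Contraction creates nested pairs of parallel edges. Section 3 constructs curves whose nested pairs can be crossed by another curve of the same kind. Section 4 assembles such curves into trees that split the graph into parts smaller by a factor of order $A$. This costs a factor $O(\log^3n)$ and an additive term $A^{O(1)}$, and optimizing $A$ gives Theorem 1.1. The construction borrows the special treatment of a largest component from [3, 15], and layers and fundamental cycles from Lipton and Tarjan [13].

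Section 5 proves Theorem 1.2 and can be read independently. Section 6 gives consequences.

## 2. From networks to straight-line drawings

A *network* $N$ is a loopless plane multigraph in a closed disc, with two *poles* $s,t$ on the boundary, such that $H=N-\{s,t\}$ is simple and triangle-free. The vertices of $H$ are *inner*, and their number is the *size* of $N$. A *leg* joins a pole to an inner vertex. The network is *simple* if it has no parallel legs.

A *layout* is a planar drawing with strictly $y$-monotone edges in which $s$ is lowest, $t$ is highest, the linear orders of edges at the poles are preserved, and the heights of adjacent vertices differ by at least $1$. We also require $y_t-y_s\ge1$. Let $h(N)$ be the infimum of $y_t-y_s$ over layouts. Reflection exchanges the roles of the poles.

**Lemma 2.1.** *If $H$ has an edge, then $\rho(H)\le h(N)$.*

*Proof.* Perturb a layout so that the heights are distinct. By [14, Theorem 2], a planar drawing of a simple graph with monotone edges can be made straight-line without changing these heights. Apply this to $H$, and then let the width tend to zero. ∎

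All curves below are polygonal. An *arc* is a simple curve that contains every edge whose interior it meets. A *link* is an arc whose interior lies in one face, and a *face point* is a point in a face. A *tree* is a connected finite union of arcs that contains no closed curve, avoids $s$, and contains every edge joining two of its vertices. If $t\in T$, shrinking the tree $T$ to $t$ gives a network $N/T$.

Edges $st$ cut a network into *parts*, which are networks without such edges. A *pocket at $t$* with *base* $z$ is a disc bounded by two legs $zt$ with no further leg $zt$ inside. It is a network with poles $z,t$. Pockets at $t$ are nested or have disjoint interiors, and pockets at $s$ are defined symmetrically. To *collapse* a pocket is to replace it by one edge.

**Lemma 2.2.** *Let $N$ have size $m$.*

1. *$h(N)\le m+1$.*
2. *$h(N)$ is at most the maximum of $h$ over the parts of $N$.*
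3. *If $N'$ results from collapsing interior-disjoint pockets $P_i$ at one pole, then $h(N)\le h(N')+\max_i h(P_i)$.*
4. *If a tree $T\ni t$ contains $e$ edges, then $h(N)\le h(N/T)+e+1$.*

*Proof.* For (1), augment $N$ to a biconnected plane multigraph and use an $st$-numbering as the heights [8]. For (2), stretch the parts to equal height and place them side by side. For (3), move the pole outward, and insert each pocket in a thin neighborhood of its collapsed edge.

For (4), cut a layout of $N/T$ just below $t$. The cut edges appear in the order in which they leave $T$. Draw $T$ as a rooted plane tree above the old position of $t$, descending one unit along each edge and arbitrarily little along each link. Treat the edges leaving $T$ as additional leaves, and extend them down to the cut. ∎

The next lemma adapts the degeneracy argument for vertex arboricity [7].

**Lemma 2.3.** *Let $N$ be simple, and optionally specify an inner neighbor $z$ of $s$. There is a red–blue coloring with no monochromatic cycle in which $t,z$ are red and $s$ is blue. For any such coloring, every finite set of red vertices and face points lies in a tree.*

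*Proof.* Double the leg $zs$. We claim that every nonempty set of inner vertices contains a vertex with at most three edges to the set and the poles. We may assume that the set is connected and has $k\ge2$ vertices. If its outer boundary walk has length $\ell$, Euler's formula bounds its internal degree sum by $4k-4-\ell$. At most two angles of this walk have legs to both poles, so there are at most $\ell+3$ legs, including the doubled one. The total is less than $4k$, proving the claim.

Order the vertices with the poles first so that each has at most three edges to earlier vertices. Give each inner vertex a color appearing at most once at the other ends of these edges. This creates no monochromatic cycle and makes $z$ red.

The blue forest does not separate the disc. A curve avoiding it can be pushed through a red end of each edge that it crosses. We can therefore join the red forest and the given face points into a tree by adding links. ∎

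## 3. Arcs through independent sets

Fix $n$ and a parameter $A\ge\log n$. All networks below have size at most $3n$. A number or a set is *small* if its value or cardinality is at most $A^c$ for a constant $c$. The constant in a conclusion depends only on the constants in the hypotheses.

A *bypass* of an arc $P$ in a triangle-free plane graph is a path $pzp'$ with $p,p'\in P$. It *spans* the points of $P$ strictly between $p$ and $p'$.

**Definition 3.1.** The arc $P$ is *$\lambda$-clean* if:

- **(C1)** its vertices are independent;
- **(C2)** for each point of $P$, some set of at most $\lambda$ vertices meets every bypass spanning that point;
- **(C3)** at most $\lambda$ vertices have edges arriving at interior vertices of $P$ from both sides.

It is *clean* if it is $\lambda$-clean for a small $\lambda$. In a network, these conditions refer to $H$ unless stated otherwise. They pass to subarcs.

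### 3.1. Going around a vertex

A *fan* is a sequence of consecutive edges $ub_1,\dots,ub_r$ at a vertex $u$. A *hole* of the fan is a $4$-cycle $ub_iyb_j$, with $i<j$, together with the side containing the angle from $ub_i$ to $ub_j$. Its *apex* is $y$. Holes with different apices are nested or interior-disjoint, and holes with the same apex lie in a common hole. So maximal holes have disjoint interiors.

A *detour* runs alongside the fan through $b_1,\dots,b_r$, except that it crosses each maximal hole by some arc through the interior from $b_i$ to $b_j$.

**Lemma 3.2.** *There is $\lambda_0=O(\log n)$ such that every fan in a triangle-free plane graph of order $O(n)$ has a $\lambda_0$-clean detour.*

*Proof.* The neighbors of $u$ are independent. Thus a detour satisfies (C1) if its arcs in the holes do. Each bypass then passes through $u$ or lies in one maximal hole, and no vertex reaches the detour from both sides. It suffices to prove the following: a disc bounded by a $4$-cycle $uaya'$, with $k$ interior vertices, has an $a$–$a'$ arc through its interior satisfying (C1) and (C2) within the disc, with $\lambda=O(\log(k+2))$.

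The common neighbors of $u,y$ divide the disc into discs of the same kind. Treat these separately, and add $u,y$ to the sets in (C2). We may thus assume that $a,a'$ are the only common neighbors.

If $a,a'$ have a common interior neighbor, it splits the disc in two. Recurse in the half with fewer vertices. Every bypass outside that half has ends $a,a'$.

Otherwise, consider the fan at $u$ with $y$ deleted, and the fan at $y$ with $u$ deleted. Their holes have disjoint interiors. Indeed, no neighbor of $y$ is inside a hole at $u$. If the apex of a hole at $y$ were inside one, its two neighbors on the former hole would be common neighbors of $u,y$. The apex would then be adjacent to $a,a'$, which we excluded. Consequently, one fan has at most $k/2$ vertices inside each hole. Use its detour, and recurse in its maximal holes.

In each case, $k$ is halved while $O(1)$ vertices are added to the sets in (C2). ∎

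### 3.2. Going between two walls

**Lemma 3.3.** *Let $\Delta$ be a disc with no pole inside, bounded by two arcs, called walls, between face points $a,b$. Suppose that every path in $\Delta$ between the walls has at least two vertices inside $\Delta$. Then an $O(\log n)$-clean arc joins $a$ to $b$ through the interior of $\Delta$.*

*Proof.* Contract the walls to vertices $p,q$, discarding loops and their contents. These vertices are at distance at least three. We claim that any other vertex $v$ on the face containing $a$ belongs to an independent set separating $p$ from $q$. If there is no such $v$, the empty set separates them.

Use induction on the number of vertices. If $v$ has no neighbor other than $p,q$, delete it, apply induction, and add it to the set. Otherwise, some neighbor $x\notin\{p,q\}$ of $v$ shares an edge or a face with $p$ or $q$. After exchanging $p,q$ if necessary, we may assume that $x$ is not adjacent to $q$ and identify $x$ with $p$, leaving $v$ on the face containing $a$.

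If $p,q$ still have no common neighbor, apply induction. Otherwise, take the path $pzq$ nearest to $b$. Its vertex $z$ was a neighbor of $x$. Apply induction to the side containing $b$, with $z$ in place of $v$ and without the edges $pz,zq$. Add the former neighbors of $x$ on the other side.

The resulting set is independent and contains $v,z$. On the side containing $a$, a $p$–$q$ path avoiding $v,z$ starts with an edge between $xv$ and $xz$. The edges inherited from $x$ are consecutive at $p$, so this path also meets the set. This proves the claim. Planar duality now gives an $a$–$b$ arc $P$ satisfying (C1).

Each vertex $z$ inside $\Delta$ and left of $P$, with at least two neighbors on $P$, encloses a region between its extreme edges and $P$. The maximal such regions have disjoint interiors. In each, replace the part of $P$ by a detour around $z$, applying Lemma 3.2 within the closed region. This preserves (C1). Every left bypass through an interior vertex of $\Delta$ now lies in one of the regions, so these bypasses satisfy (C2) with $\lambda_0$.

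Do the same on the right of the new arc. A left bypass of the result either lies in one of the new regions or was already a left bypass. Retained vertices keep their order, by planarity. Finally, at most one vertex of each wall has a bypass spanning a given point. Thus (C2) holds with $3\lambda_0+2$. Condition (C3) holds because the arc separates $\Delta$. ∎

A *route* is a curve, possibly self-intersecting, formed by a small number of clean arcs.

**Lemma 3.4.** *Let $N$ be simple, and let $O$ be a small set of inner vertices. Suppose that an arc avoiding $O$ and the poles joins face points $a,a'$. Then a route avoiding $O$ and the poles leads from $a$ either to $a'$ or into a face incident with $t$.*

*Proof.* Work in $N-t$ on the sphere, and let $b$ be the former position of $t$. Give $s$ capacity two and each inner vertex capacity one. Every cycle has capacity at least four. Apply Menger's theorem to the vertex–face incidence graph, with unlimited capacity on faces. After uncrossing, this gives four $a$–$b$ arcs that are internally disjoint, except that two consecutive ones may touch at $s$.

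Remove one of the four sectors, chosen so that $s$ is not in the interior of what remains. The two middle arcs show that the remaining disc satisfies Lemma 3.3. Hence a clean arc joins $a$ to $b$. Doing the same for $a'$ gives a route from $a$ to $a'$ avoiding $s$.

Consider each component $O'$ of $H[O]$ in turn. Before its first visit to $O'$ and after its last, the route lies in the same face of $N[O'\cup\{s\}]$. Since $O'$ is connected, the boundary of this face passes through $s$ at most once. Replace the intervening route by one following this boundary in a direction that avoids $s$.

At each angle at a vertex $o\in O'$, use Lemma 3.2 in $H-(O\setminus\{o\})$. If a maximal hole contains a member of $O\cup\{s\}$, pass through its apex instead of its interior. There are at most $|O|+1$ such holes per angle, so the replacement has a small number of pieces. It avoids all of $O$, and its pieces are $(\lambda_0+|O|)$-clean in $H$.

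Finally, stop the route if it enters a face of $N$ incident with $t$. ∎

A *nest* is a sequence of disjoint cycles $C_1,C_2,\dots$ of $H$, each inside the preceding one, such that every vertex of $C_{j+1}$ shares a face with a vertex of $C_j$.

**Lemma 3.5.** *The cycles $C_j,C_{j+3}$ of a nest are separated by a simple closed curve consisting of a clean arc and an arc with at most two vertices.*

*Proof.* Cut the annulus along an arc that crosses it through four vertices. Enlarge the resulting disc slightly beyond the two copies of the cut. Apply Lemma 3.3 with walls along $C_j,C_{j+3}$. Take a minimal subarc between the two copies, and close it along the cut. ∎

We call such a closed curve a *ring*.

## 4. The recursive construction

### 4.1. Cells and resistance

Suppose that a network has pockets only at $t$. Collapsing the maximal pockets inside a part, or inside a pocket, gives a simple network, called its *cell*. Each inner vertex is inner in exactly one cell.

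A *chain* is a sequence of pockets $P_1\supset P_2\supset\cdots$, each maximal inside the preceding one. Let $z_i$ be the base of $P_i$. The step from $P_i$ to $P_{i+1}$ is *easy* if the cell of $P_i$ contains a $z_i$–$z_{i+1}$ arc that avoids $t$ and is $\lambda_0$-clean in that cell minus $t$. Otherwise it is *hard*. The *resistance* is the maximum number of hard steps in a chain.

A tree $T\ni t$ in a simple network is *tame* if it has a small number of leaves and satisfies the following conditions. They involve a small set $X$ of inner vertices, called *special*, and a small family of clean subarcs of $T$, called *segments*.

- **(T1)** The interiors of the segments are disjoint, contain no branch point, and cover the nonspecial inner vertices of $T$.
- **(T2)** For each inner vertex $z\notin X$, its neighbors in $T\setminus X$ lie in the interior of one segment, or consist of $t$ alone.

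**Lemma 4.1.** *A tame tree $T$ has a small number of edges, and $N/T$ has small resistance. The same holds if $N-s$ is triangle-free and $T$ is an arc starting at $t$ that is clean in $N-s$.*

*Proof.* Both ends of every edge of $T$ lie in $X\cup\{t\}$, which gives the first assertion.

Walking around $T$ orders the edges leaving it, and pockets correspond to intervals in this order. A *corner* consists of the edges at one vertex between two consecutive directions of $T$. There are a small number of corners at special vertices.

Fix a chain. Suppose that $z_i,z_{i+1}$ have edges in the same corner at a special vertex $u$. A pocket has at most one bounding edge at $u$, so the fan between these two edges lies in the cell of $P_i$. Its holes with apex outside $T$ have no vertex of $T$ inside, and also lie in that cell. By Lemma 3.2, the step is easy.

If $z_i$ and a later base have edges in the same corner, then so does $z_{i+1}$. Each corner at a special vertex therefore accounts for at most one hard step. Thus only a small number of hard steps start at a base that is special or adjacent to a special vertex of $T$.

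By (T2), every other base has all its neighbors in $T$ on one segment. By (C3), only a small number of these bases reach their segment from both sides. Consider the first that reaches it from one side only. Its pocket and all later pockets are bounded by bypasses of this segment, and these bypasses span a common point. Add the set given by (C2) to $X$. The preceding count now covers all remaining steps.

For the last assertion, use the same proof with both ends of the arc regarded as special. ∎

### 4.2. Constructing tame trees

Let $T_1\ni t$ and $T_2$ be disjoint trees in a simple network, with no edge between them. Let $Y$ be a small set of points on them, called *terminals*, that includes $t$ and all leaves. A *node* is a terminal or a branch point.

Let $E$ consist of the vertices that are nodes or are joined to a node by an edge of $T_1\cup T_2$. Then $|E|\le6|Y|$. An inner vertex outside the two trees is *blocked* if it has two neighbors in $E$. A family of rings with disjoint interiors is *permitted* if the rings avoid $E$ and the blocked vertices, and each tree has a point outside all of them.

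**Lemma 4.2 (Joining two trees).** *Suppose that an arc avoiding $s$ and the blocked vertices joins the trees. Given permitted rings, one can form a tree $T\supseteq Y$, with all leaves in $Y$, by adding an arc $\pi$, adding edges at its first and last interior vertices, and deleting parts of $T_1\cup T_2$. Moreover:*

1. *There are a small set $X'$ and a small number of disjoint clean subarcs of $\pi$ whose interiors contain all new vertices outside $X'$ and no branch point. If an inner vertex outside $X'$ has a neighbor outside $X'$ on one of these subarcs, then all its neighbors in $T\setminus X'$ lie on that subarc.*
2. *Every interior vertex of $\pi$ lies on or outside the rings, or is adjacent to such a vertex.*

*Proof.* A ring enclosing an end of the given arc meets the corresponding tree. By following rings where necessary, we obtain a joining arc $W$ that avoids their interiors. Choose it minimal.

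Let $J$ consist of $E$, the blocked vertices, and the edges between these two sets. Let $\Omega$ be the face of $J$ containing the interior of $W$, and let $O$ be the set of inner vertices on its boundary. A face cannot be incident with three common neighbors of one pair, so $O$ is small.

Lemma 3.4, with a link added at each end, gives a curve through $\Omega$ from $T_2$ to $T_1$. Whenever it meets a ring, follow that ring between the first and last intersections. The result remains in $\Omega$ and has a small number of clean pieces.

Call a point *near* a set if it belongs to the set, or is a vertex joined to it by an edge or by a two-edge path with middle vertex in $\Omega\setminus\{s\}$. Follow the first piece until reaching a point near a later piece. Move to the last such piece along the corresponding path, and repeat. On the resulting curve, keep the portion from the last point near $T_2$ to the first point, from there on, near $T_1$. Attach its ends to the trees by the corresponding paths. Put $O$ and all vertices of these short paths in $X'$.

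Now allow also the edges joining vertices of this curve to each other or to the trees. In this union, choose a joining arc $\pi$ with the fewest interior vertices and, subject to that, the most edges. Vertices of the curve outside $X'$ have no neighbors on the curve or the trees. Hence $\pi$ uses a small number of subarcs of the pieces. Add to $X'$ their end vertices and the sets from (C2) at their ends. This gives (1) and (2).

By minimality, $\pi$ contains every edge between its interior vertices. Only its last interior vertex $p$ can have neighbors in $T_1$, in which case $\pi$ ends with such an edge. The analogous statement holds for its first interior vertex and $T_2$. Add all these edges.

It remains to remove closed curves. Suppose that neighbors $a,a'$ of $p$ are joined in what remains of $T_1$ by an arc with no further neighbor of $p$. Since $p$ is not blocked, we may assume $a\notin E$. If this arc leaves $a$ through a face, cut it just after $a$. Otherwise it begins with an edge $ab$. The vertex $b$ is not a node, because $a\notin E$, and $b\ne a'$, because $H$ is triangle-free. So $b$ has degree two, and we delete it.

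Each operation preserves connectivity, the terminals, and all edges between retained vertices. Repeat at both ends of $\pi$, and discard ends leading to no terminal. ∎

**Proposition 4.3.** *If a tree in a simple network contains a small set $Y\ni t$, then a tame tree contains $Y$. Suppose also that nests of length $100|Y|$ are given in disjoint discs, with no terminal inside their first cycles. Then the tame tree can avoid the interiors of their last cycles.*

*Proof.* Prune the tree so that its leaves are terminals, and call its inner vertices *old*. It has at most $2|Y|$ nodes and fewer than $2|Y|$ branches between nodes.

While more than $8|Y|$ old vertices remain, remove the interior of a branch containing the most old vertices. This interior has at least three vertices, so none is blocked. Reconnect the two trees by Lemma 4.2, and regard the added vertices as new. Each step removes an $\Omega(1/|Y|)$ fraction of the old vertices, so there are $O(|Y|\log n)$ steps.

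At each step, make $X'$ special and take the new subarcs as segments. Earlier segments are cut at $O(|Y|)$ points, since the new tree has at most $|Y|$ leaves. Make these points special if they are vertices, together with their sets from (C2). At the end, make the remaining old vertices special. Lemma 4.2(1) gives (T1) and (T2).

For the last assertion, at each step choose in each nest six consecutive cycles, among the first $50|Y|$, whose closed annulus avoids $E$. Lemma 3.5 gives a permitted ring in its middle. By Lemma 4.2(2), no new vertex lies on the last $9|Y|$ cycles. The remaining old vertices are too few for the tree to cross them all. ∎

### 4.3. Splitting a network

Let $m\ge9A$ and $\mu=m/A$, and let $N$ be a simple network of size at most $3m$ without an edge $st$. The *regions* of a set are the components of its complement in the disc. Call a network *divided* if it has a small subgraph whose regions each contain at most $\mu$ inner vertices.

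A large grid is not divided. The next lemma confines the long portions of a separator to discs in which they can be chosen freely.

**Lemma 4.4.** *For every small $w\ge2$, one can add a small number of vertices and edges to $N$, keeping it a simple network, and find a small subgraph $K$ and disjoint open discs, called zones, with the following properties.*

1. *There are $O(A^2)$ zones, with a constant independent of $w$.*
2. *Each zone contains a nest of length $w$ and two disjoint paths of $K$ from its boundary to the inside of the last cycle.*
3. *If the two paths in each zone are joined by any curve in that zone, then every region of the union of $K$ and these curves contains at most $\mu$ inner vertices.*

*Proof.* The *depth* of a vertex is the least number of inner vertices on an arc from it to a pole. Depths on one face differ by at most one. Using one star per face, link each inner vertex to a parent of depth one less.

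Temporarily regard the two halves of the boundary as edges. With one of them, the parent links form a spanning tree. Add links until every face has at most three sides. The nontree edges are dual to a tree of maximum degree three. Assign each inner vertex to an incident face, and cut this dual tree at $O(A)$ edges into pieces of weight at most $\mu$. Mark the ends of the corresponding primal edges. These edges and the parent paths from the marked vertices form a set $K_0$ whose regions contain at most $\mu$ inner vertices each.

For $d\ge1$, a vertex $v$ of depth greater than $d$ lies inside a unique cycle $C_d(v)$ on the outer boundary of the subgraph of depths at least $d$. Let $U_d$ be the union of the interiors of these cycles for marked $v$. The following change monotonically with $d$:

- the set of marked vertices deeper than $d$;
- its partition according to $C_d(v)$, and its partition according to ancestors at depth $d$;
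- the number of vertices in $U_d$.

Split the depths into $O(A)$ intervals on which the set and the partitions are constant and the last number varies by at most $\mu$.

Keep the parent paths in intervals of length at most $10w$. For a longer interval $[d,d']$, the set $U_d\setminus U_{d'}$ consists of annuli containing at most $\mu$ vertices in total. They are crossed by disjoint portions of parent paths. Delete the portions between depths $d+4w$ and $d'-4w$. The remaining portions cut the two ends of each annulus into sectors, and there are $O(A^2)$ sectors altogether. If each sector is crossed from its left side to its right side, every resulting region lies in an annulus or in a region of $K_0$.

Traverse a sector from left to right along the cycle at its middle depth. Let $x$ be the last vertex joined to the left side, within the sector, by an arc with at most $w+1$ vertices. Let $y$ be the first vertex from $x$ onward similarly joined to the right side. If these arcs meet, or fewer than two vertices lie between $x,y$, we obtain a crossing with $O(w)$ vertices and keep it.

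Otherwise, make the sector a zone. Keep the two arcs, each extended by one edge into the path between $x,y$. Every arc from the interior of that path to the sector boundary has more than $w$ vertices in the zone.

Let $K$ consist of everything kept, with each link replaced by a path of length at least three. Repeatedly removing outer vertices inside each zone gives the required nest. ∎

**Proposition 4.5.** *Optionally specify an inner neighbor $z$ of $s$. For either statement below, after adding a small number of vertices and edges, there is a tame tree $T$ containing $t,z$ for which it holds.*

1. *Every cell of $N/T$ is divided.*
2. *If $N$ is divided, every cell of $N/T$ has size at most $\mu+A^{O(1)}$.*

*Proof of (1).* Let $k=O(A^2)$ bound the number of zones. Put $v=100(3k+2)^2$, and apply Lemma 4.4 with $w=3v$. In each zone, choose a face point between $C_v$ and $C_{v+1}$ as a terminal. Lemma 2.3 and Proposition 4.3 give a tame tree $T$ through these points and $t,z$ that avoids the inside of every $C_{2v}$.

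Process the zones in turn. A ring between $C_{3v-3}$ and $C_{3v}$ meets both paths of $K$. Take a part of it joining the paths, and shortcut it along any edges between its vertices. The resulting arc $B$ consists of $O(1)$ clean subarcs, vertices and edges. Make its ends terminals. Choose its special vertices as before, using (C2) at the ends of the subarcs.

Suppose that an arc avoiding $s$ and the blocked vertices joins $B$ to $T$. Apply Lemma 4.2, with rings between $C_{v+1}$ and $C_{2v}$ in the other zones. The two new terminals remain connected through $B$ and at most one of its neighbors, hence within the zone. Connections made in earlier zones survive, because the cuts in Lemma 4.2 occur within two edges of the new arc.

Otherwise, the blocked vertices and $s$ contain a cycle $Z$ separating $B$ from $T$. Each blocked vertex of $Z$ has two neighbors in $E$. They lie on the same side of $Z$, since $B$ and $T$ are far apart. Three vertices of $Z$ with the same pair of neighbors would give a plane $K_{3,3}$, by adding a point on the other side. Hence $|Z|\le|E|^2+1<v$.

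The cycle $Z$ separates $B$ from a terminal inside $C_v$, so it lies inside $C_1$. It surrounds $B$ and therefore meets both paths of $K$. In this case, add $Z$ to $K$ and discard $B$.

At the end, $T$ is tame, $K$ is small, and every region of $K\cup T$ has at most $\mu$ inner vertices. In a cell of $N/T$, take the surviving edges of $K$ and the collapsed edges whose pockets contain an edge of $K$. These show that the cell is divided.

*Proof of (2).* Let $K$ show that $N$ is divided, and color $N$ by Lemma 2.3. Beside each edge $xy$ of $K$, add a path $xcdc'y$ with $c,c'$ red and $d$ blue. There is still no monochromatic cycle. The union $K'$ of these paths separates the vertices in the same way as $K$.

Take a tame tree through $t,z$ and all the vertices $c,c'$. After contraction, every remaining edge of $K'$ is incident with $t$. Its cycles are therefore pairs of parallel edges, and no cell has inner vertices on both sides of such a pair. Apart from vertices of $K'$, each cell lies in one region of $K'$. ∎

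### 4.4. The height bound

*Proof of Theorem 1.1.* Consider networks without edges $st$, with pockets at only one pole, and with small resistance. Let $h_1(m),h_2(m),h_3(m)$ be the suprema of $h$ under the following respective conditions:

1. the size is at most $m$;
2. the size is at most $2m$, and every cell is divided;
3. the size is at most $3m$, and every cell has size at most $2\mu$.

Assume $m\ge A^c$ for a sufficiently large constant $c$. Take a network in one of these classes, with its pockets at $s$. Form a chain $P_1\supset\cdots\supset P_r$ by always choosing a maximal pocket of largest size. Collapse the other maximal pockets at each step, and call the result a *chain network*.

Each collapsed pocket belongs to the same class and has at most half the size of the original network. By Lemma 2.2(3) and induction, it suffices to bound the heights of chain networks, at the cost of a factor $O(\log n)$.

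Put $z_0=t$, and let $z_i$ be the base of $P_i$. The $i$th cell of the chain network has poles $s,z_i$. In it, choose a tree containing $z_i$ and, if $i<r$, also $z_{i+1}$, as follows.

- In classes 1 and 2, for cells of size greater than $\mu$, use Proposition 4.5(1) and (2), respectively. There are $O(A)$ such cells.
- In any other cell corresponding to an easy step, use its clean arc.
- In the remaining cells, use Lemma 2.3 and Proposition 4.3. Their number is at most the resistance plus two.

The union is a tree with a small number of edges. Contract it and split the result into parts. Each part comes from one cell, has pockets only at $t$, and has small resistance by Lemma 4.1.

By Proposition 4.5, class 1 produces class 2, and class 2 produces class 3. Class 3 produces networks of size at most $2\mu$. The constants do not accumulate, because the new resistance bound does not depend on the old one, and the bound in Proposition 4.5(1) is absolute. Lemma 2.2 now gives
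$$h_1(m)\le O(\log^3n)\bigl(h_1(2m/A)+A^{O(1)}\bigr).$$
For $m<A^c$, use Lemma 2.2(1). For large $A$, iteration yields
$$h_1(n)\le A^{O(1)}(\log n)^{O(\log n/\log A)}.$$
Choose $A=2^{\sqrt{\log n\log\log n}}$. A plane embedding of $G$ with two isolated poles belongs to class 1, so Lemma 2.1 completes the proof. ∎

## 5. The lower bound

Fix $L\ge2$, and put $\varepsilon=1/100$ and $M=10^5L^2$. A planar straight-line drawing of a plane graph is *admissible* if all edge lengths lie in $[1,L]$ and the embedding, including the outer face, is preserved up to reflection.

We multiply the necessary diameter by a constant while multiplying the order by $L^{O(1)}$. A bound of the resulting form also appears in Frati's work on grid drawings of series-parallel graphs [11].

### 5.1. The construction

Let $F$ be a triangle-free plane graph. We use three configurations.

A *spike* at a vertex $x$ consists of $M$ nested $4$-cycles $xb_ip_ib_i'$ sharing only $x$, the edges $p_ip_{i+1}$, and a copy of $F$ inside the innermost cycle.

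A *tube with apex $u$* is built inside a pentagon $uaxya'$ in $M$ rounds. Each round replaces $a,a',x,y$, in this order. To replace a vertex, add a new vertex inside the current pentagon, adjacent to the same two neighbors on it. This cuts off a quadrilateral and leaves a new pentagon. Put a spike in each angle of each quadrilateral.

A *bundle* between two vertices consists of $M$ paths of length two.

To construct $F^+$, replace each edge of a plane $K_4$ by a bundle. In each quadrilateral between consecutive paths, join the two middle vertices by a second bundle. Let $uwvw'$ be a quadrilateral of a second bundle with ends $u,v$. Inside it, add a path $upqv$. Put a tube with apex $u$ in $uwvqp$, and a tube with apex $v$ in $vw'upq$.

The graph $F^+$ is triangle-free and has $O(M^4)|V(F)|$ vertices.

### 5.2. Growth of the diameter

**Proposition 5.1.** *If every admissible drawing of $F$ has diameter at least $D\ge1$, then every admissible drawing of $F^+$ has diameter at least $1.3D$.*

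*Proof.* Suppose that a drawing of $F^+$ has smaller diameter.

**A folded quadrilateral.** Consider a bundle whose ends satisfy $|uv|<D-0.08$. At least $(M-1)/2$ middle vertices lie on one side of the line $uv$, and they form nested triangles with base $uv$. Let $\delta$ denote distance from the segment $uv$.

For consecutive middle vertices, with $w'$ inside the triangle $uvw$, that triangle contains a copy of $F$. Hence $\delta(w)>0.04$. Write $w'=\theta w+(1-\theta)c$ with $c$ on the segment $uv$. Convexity gives $\delta(w')\le\theta\delta(w)$, so
$$|ww'|\le(1-\theta)L\le25L\bigl(\delta(w)-\delta(w')\bigr).$$
These distances sum to at most $25L^2$, and therefore one is at most $\varepsilon$.

Among four points in the plane, the greatest distance is at least $\sqrt2$ times the least. Two vertices of the original $K_4$ are thus less than $0.92D\le D-0.08$ apart. Apply the preceding argument to their bundle, and then to the second bundle that it identifies. We obtain a quadrilateral $Q=uwvw'$ of a second bundle with
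$$|uv|\le\varepsilon,\qquad |ww'|\le\varepsilon,$$
and with $w'$ inside the triangle $uvw$.

**Unfolding.** The triangles $uww'$ and $vww'$ form $Q$ and lie on opposite sides of the line $ww'$. Put $r=|uw|$. Let $\xi$ vanish on this line and be affine on each side, with $\xi(u)=-r$ and $\xi(v)=r$. It is an increasing function of a linear coordinate. We call $\xi$ the *height*.

For $x\in Q$, let $\phi(x)$ be the point of the segment $wu$ at distance $|\xi(x)|$ from $w$. This map is affine on each triangle and moves their vertices by at most $\varepsilon$. Hence $|x-\phi(x)|\le\varepsilon$, and
$$|\xi(x)-\xi(y)|\ge|xy|-2\varepsilon\qquad(x,y\in Q).\tag{5.1}$$

Call a vertex *zero* if $|\xi|\le2\varepsilon$, and otherwise *positive* or *negative* according to its sign. By (5.1), zero vertices are independent. Also, no edge joins a positive vertex to a negative one. Such an edge would cross the segment $ww'$, although all its points are within $\varepsilon$ of points of $wu$ more than $2\varepsilon$ from $w$.

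**Spikes.** Suppose that the root and all vertices $b_i,b_i'$ of a spike in $Q$ have heights in an interval $I$. If its copy of $F$ reaches above $I$, the highest vertex of its $i$th cycle is $p_i$. Nesting makes the heights of the $p_i$ monotone. By (5.1), their range is at least $(M-1)(1-2\varepsilon)>2L$, which is impossible. The same argument applies below $I$. Thus the copy of $F$ has all its heights in $I$, and
$$|I|\ge D-2\varepsilon.\tag{5.2}$$

**Parity.** One of the vertices $p,q$ on the path $upqv$ is zero. By symmetry, assume that $p$ is zero, and consider the tube with apex $u$. Write its successive pentagons as $uaxya'$, starting with $uwvqp$. Put the vertices in positions $a,y$ in class one, and those in positions $x,a'$ in class two.

On a cycle, count the edges joining a positive vertex to a zero vertex of class one. On each quadrilateral of the tube, the zero vertices are nonadjacent and so belong to one class. The count is then either zero or the number of edges with exactly one positive end. In both cases it is even.

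On the first pentagon the count is one, so it is odd on every pentagon. The corresponding count for class two is also odd, because the two counts have even sum. Every pentagon therefore has a zero vertex of each class with a positive neighbor. The only nonadjacent pair of positions from different classes is $a,a'$. Consequently, $a,a'$ are always zero and $x,y$ are always positive.

**Two spikes at one vertex.** Each round replaces the higher of $x,y$. If the replacement is lower than the other vertex, the maximum height of the pentagon falls by at least $1-2\varepsilon$. This maximum never increases, so such a fall cannot occur in each of the first $M-1$ rounds. Up to symmetry, some vertex $x$ and its replacement $x^+$ are therefore both higher than $y$.

In the quadrilateral $axyx^+$, both edges at $y$ point upward. The downward edge $ya'$ lies outside this quadrilateral, so its angle at $y$ lies in the upper half-plane. Applying (5.2) to the spike there gives
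$$r-\xi(y)\ge D-2\varepsilon.$$

The vertex $y$ also belongs to a quadrilateral created by replacing $a'$. Both its edges in that quadrilateral point downward, while the upward edge $yx$ lies outside. The neighbors of $y$ in the corresponding spike are lower than $y$, and they are not negative. Hence
$$\xi(y)+2\varepsilon\ge D-2\varepsilon.$$
Adding gives $r\ge2D-6\varepsilon>1.3D$, a contradiction. ∎

*Proof of Theorem 1.2.* Start with one edge and apply the construction $\lfloor\log_{1.3}(2L)\rfloor+1$ times. The result has $2^{O(\log^2L)}$ vertices, and every admissible drawing has diameter greater than $2L$. After it is enclosed in a $4$-cycle, it has no admissible drawing.

Place two copies side by side, extend them to a simple triangulation, and subdivide every added edge. The resulting graph $G$ is triangle-free. As a subdivision of a $3$-connected planar graph, it has a unique embedding on the sphere up to reflection. Every choice of outer face leaves one copy with its prescribed plane embedding. Thus $G$ has no drawing with ratio at most $L$. ∎

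## 6. Consequences and the remaining gap

*Proof of Corollary 1.3.* The upper bound is Theorem 1.1. For the lower bound, apply Theorem 1.2 with $L=\lceil2^{c\sqrt{\log n}}\rceil$ for a sufficiently small $c$, and add isolated vertices. ∎

The same estimates hold for a related parameter, in the setting of strip planarity [1]. Let $\ell(G)$ be the least number of parallel lines that avoid the vertices and cross every edge in some planar straight-line drawing of $G$. One line suffices for bipartite planar graphs [4].

A straightened layout of height $h$ gives $\ell(G)=O(h)$. Conversely, given the lines, an increasing change of height moves the vertices of consecutive strips close to consecutive integers. Straightening and compressing then gives $\rho(G)\le\ell(G)$. Both bounds in Corollary 1.3 therefore apply to the maximum of $\ell(G)$ over triangle-free planar graphs.

The factor $\sqrt{\log\log n}$ comes from the $O(\log n)$ loss in passing to chain networks in Section 4.4. Replacing that loss by a constant would give $R(n)=2^{\Theta(\sqrt{\log n})}$. We do not know whether this is possible.

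## References

1. P. Angelini, G. Da Lozzo, G. Di Battista and F. Frati, *Strip planarity testing of embedded planar graphs*, arXiv:1309.0683.
2. M. A. Bekos, G. Da Lozzo, F. Frati, S. Gupta, P. Kindermann, G. Liotta, I. Rutter and I. G. Tollis, *Weakly leveled planarity with bounded span*, Theoret. Comput. Sci. **1069** (2026), 115811.
3. T. Biedl, *Small drawings of outerplanar graphs, series-parallel graphs, and other planar graphs*, Discrete Comput. Geom. **45** (2011), 141–160.
4. T. Biedl, *Straightening out planar poly-line drawings*, arXiv:1404.5892.
5. V. Blažej, J. Fiala and G. Liotta, *On edge-length ratios of partial 2-trees*, Internat. J. Comput. Geom. Appl. **31** (2021), 141–162.
6. M. Borrazzo and F. Frati, *On the planar edge-length ratio of planar graphs*, J. Comput. Geom. **11** (2020), 137–155.
7. G. Chartrand and H. V. Kronk, *The point-arboricity of planar graphs*, J. London Math. Soc. **44** (1969), 612–616.
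8. G. Di Battista, P. Eades, R. Tamassia and I. G. Tollis, *Graph Drawing: Algorithms for the Visualization of Graphs*, Prentice-Hall, 1999.
9. E. Di Giacomo, W. Didimo, G. Liotta, H. Meijer, F. Montecchiani and S. Wismath, *New bounds on the local and global edge-length ratio of planar graphs*, arXiv:2311.14634.
10. P. Eades and N. C. Wormald, *Fixed edge-length graph drawing is NP-hard*, Discrete Appl. Math. **28** (1990), 111–134.
11. F. Frati, *Lower bounds on the area requirements of series-parallel graphs*, Discrete Math. Theor. Comput. Sci. **12** (2010), no. 5, 139–174.
12. S. Lazard, W. J. Lenhart and G. Liotta, *On the edge-length ratio of outerplanar graphs*, Theoret. Comput. Sci. **770** (2019), 88–94.
13. R. J. Lipton and R. E. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. **36** (1979), 177–189.
14. J. Pach and G. Tóth, *Monotone drawings of planar graphs*, J. Graph Theory **46** (2004), 39–47; revised version arXiv:1101.0967.
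15. Z. Sabaei, F. Emami and Y. Tousinejad, *Logarithmic edge-length ratios for planar drawings of 2-trees*, arXiv:2610.28030.
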